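\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Medium entropy via smooth graphs]{Self shrinkers of medium entropy in $\R^4$ via smooth graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Mramor's theorem on asymptotically conical self shrinkers in $\R^4$ with entropy below $\Lambda_1$. It applies Morse theory to one level set of a smooth graphical mean curvature flow. It does not use flows with surgery, the theory of weak mean convex flows, or the Poincar\'e conjecture.
\end{abstract}
\maketitle

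\section{Introduction}

Singularities of the mean curvature flow are modeled on self shrinkers, and a bound on the Colding--Minicozzi entropy $\lambda$ of a shrinker restricts its topology. Write $\Lambda_q$ for the entropy of the round $q$-sphere. Mramor \cite{Mra} proved the following theorem for $\lambda(M)<\Lambda_1$. We give a simpler proof, which also covers equality.

\begin{thm}\label{thm1}
Let $M^3\subset\R^4$ be a smooth asymptotically conical self shrinker with $k$ ends and $\lambda(M)\le\Lambda_1$. Then $M$ is diffeomorphic to the manifold obtained from $S^3$ by deleting $k$ disjoint $3$-balls and gluing a copy of $S^2\times\R_+$ to each boundary sphere. If $k=1$ then $M\cong\R^3$, and $k=1$ whenever $\lambda(M)\le\Lambda_2$.
\end{thm}

The case $\lambda(M)\le\Lambda_2$ is due to Bernstein and L.~Wang \cite{BW,BW1}, and closed shrinkers are treated in \cite{CIMW,HW,MW}. The common strategy is to push the shrinker to one side and let it flow. Under the bound $\Lambda_1$ this flow may pinch necks, and the difficulty is to follow the topology through the singularities. In \cite{Mra} this is done with a noncompact flow with surgery, its convergence to the level set flow, and White's theorems on the long time limit and the topological change of mean convex flows. A case analysis using Dehn's lemma then identifies the link, and the Poincar\'e conjecture identifies $M$.

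We flow instead a steep entire graph in one dimension higher, built from the distance to $M$. This flow never becomes singular. Morse theory for the time function on one of its level sets gives the following, in every dimension.

\begin{thm}\label{thm2}
Let $1\le p<n$, and let $\Omega\subset\R^{n+1}$ be one side of an asymptotically conical hypersurface $N$. Suppose that $\lambda(N)<\Lambda_p$ and that $2H\ge\langle x,\nu\rangle$ on $N$, where $\nu$ points out of $\Omega$. Then there is a cobordism $W$ from $N$ to a manifold $N'$ such that
\begin{enumerate}
\item $W$ is obtained from $N\times[0,1]$ by attaching finitely many handles, all of index at least $p+2$;
\item $W\setminus N'$ is diffeomorphic to $\overline\Omega$;
\item $N'$ is diffeomorphic to an open subset of $S^n$.
\end{enumerate}
\end{thm}

Applied to both sides of $M$, items (1) and (2) show that $M$ is simply connected, so the link needs no separate study. Items (1) and (3) then embed $M$ in $S^3$, which replaces the Poincar\'e conjecture.

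Several ideas below are borrowed. Steep graphs are the approximation of Evans and Spruck \cite{ES}; see also \cite{SS}. Bernstein and L.~Wang \cite{BW}, building on \cite{Smo,CIMW}, showed that monotonicity under parabolic dilation controls $|A|$ and makes the flow star-shaped at time zero; \cite{CCMS} does this for weak flows. Hershkovits and White \cite{HW} bound entropy using both sides of a closed shrinker and White's theorem on topological change \cite{W13}, and they announce a Morse theoretic proof of the latter. Bamler, Schulze and L.~Wang \cite{BSW} obtain Morse functions with the same kind of index bound by smoothing compact weak flows, using the structure theory of their blowups. Our use of extremal blowup sequences follows \cite{W03,HK}, and the comparison of the regularity scale with a cylindrical scale is as in \cite{CHH}. The two main points here are the choice of initial graph (Lemma \ref{ineq}) and a local maximum principle argument (Lemma \ref{transfer}) which takes the place of the structure theory.

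\section{Preliminaries}

Hypersurfaces are properly embedded. For a unit normal $\nu$ we put $A=d\nu$ and $H=\tr A$, so the mean curvature vector is $-H\nu$ and self shrinkers satisfy $2H=\langle x,\nu\rangle$. For $\Sigma^m\subset\R^{m+1}$ let
\[
F_{X,\tau}(\Sigma)=(4\pi\tau)^{-m/2}\int_\Sigma e^{-|Y-X|^2/4\tau}\,d\mu(Y),
\qquad \lambda(\Sigma)=\sup_{X,\tau}F_{X,\tau}(\Sigma).
\]
Then $\lambda(\Sigma\times\R)=\lambda(\Sigma)$, shrinkers satisfy $\lambda=F_{0,1}\ge1$ \cite{CM}, and $2>\Lambda_1>\Lambda_2>\cdots>1$ \cite{St}.

A noncompact hypersurface $N$ is \emph{asymptotically conical} if $\rho N$ converges to a regular cone as $\rho\to0$, smoothly away from the origin and with multiplicity one. (Embeddedness and multiplicity one are automatic when $\lambda<2$.) Such an $N$ has a tubular neighborhood of uniform width, and its curvature tends to zero at infinity. We use the following known facts.

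\medskip\noindent\textbf{Evolution equations} \cite{EH,Hu}. On a mean curvature flow $\Sigma_t^m$ put $\Box=\partial_t-\Delta$. Then $\Box(|X|^2+2mt)=0$, while $H$, the components of $\nu$, and the shape operator $A$ all solve $\Box w=|A|^2w$. It follows that $\Box\sqrt{1+|A|^2}\le|A|^2\sqrt{1+|A|^2}$ and, where $H>0$,
\begin{equation}\label{ratio}
\Box\frac{|A|^2}{H^2}=2\Big\langle\nabla\log H,\nabla\frac{|A|^2}{H^2}\Big\rangle-2\Big|\nabla\frac AH\Big|^2 .
\end{equation}

\medskip\noindent\textbf{Entire graphs} \cite{EH,EH1}. For Lipschitz data on $\R^m$ at time $-1$, the graphical mean curvature flow
\[
u_t=Qu:=\Delta u-\frac{D^2u(Du,Du)}{1+|Du|^2}
\]
has a solution for all later times, with the same Lipschitz constant and with $|D^2u|\le C(1+t)^{-1/2}$. It is smooth for $t>-1$, and up to $t=-1$ wherever the data are smooth. It is a limit of solutions with mollified data, and these have bounded curvature.

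The solution stays below any viscosity supersolution of linear growth that starts above it. Indeed, by the bound on $D^2u$ there is a $K$ such that $u-\delta e^{K\sqrt{1+t}}(1+|x|^2)$ is a strict subsolution for every $\delta>0$, and so it cannot touch the supersolution from below.

\medskip\noindent\textbf{Monotonicity and limits} \cite{Hu,Ilm,W97}. The quantity $F_{X,\tau}(\Sigma_{t-\tau})$ is nondecreasing in $\tau$, and is at least $1$ if $X\in\Sigma_t$. Flows with uniform local area bounds subconverge to an integral Brakke flow. Monotonicity holds for the limit too, with equality only if it shrinks self-similarly about $(X,t)$. In particular, blowdowns of an ancient limit with bounded entropy are self-similar. Gaussian areas will always pass to our limits, because a bound on $F_{X,2\tau}$ controls the tail of $F_{X,\tau}$.

\medskip\noindent\textbf{Local regularity} \cite{W05}. If smooth flows converge as Brakke flows, they converge smoothly wherever the limit is smooth with multiplicity one. If the limit is a static hyperplane of multiplicity one, this holds up to and including the final time.

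\medskip\noindent\textbf{Cylinders.} A smooth complete embedded shrinker with polynomial volume growth and $H\ge0$ is a hyperplane or a round cylinder $S^q\times\R^{m-q}$, $1\le q\le m$ \cite[Theorem 0.17]{CM}. A connected hypersurface with $\nabla A=0$ and $A\ne0$ is an open subset of a round cylinder \cite[Theorem 4]{La}.

\medskip\noindent\textbf{Perturbation} \cite[Proposition 4.2]{BW}. A connected nonflat asymptotically conical shrinker $M$ has, on each side and inside a tubular neighborhood, an asymptotically conical normal graph $N$ with $\lambda(N)<\lambda(M)$ and $2H\ge\langle x,\nu\rangle$, where $\nu$ points toward $M$. We need this only when $\lambda(M)$ equals $\Lambda_1$ or $\Lambda_2$ exactly.

\section{Proof of Theorem \ref{thm2}}

\subsection{The graphical flow}

Put $m=n+1$ and write points of $\R^{m+1}$ as $X=(x,z)$. Let $d$ be the distance to $\R^m\setminus\Omega$, and set
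\[
\varphi(s)=(1+s^4)^{1/4}-1,\qquad f(x)=\varphi(d(x))=\min_{y\notin\Omega}\varphi(|x-y|).
\]
The function $\varphi$ is convex, and $\varphi(0)=\varphi'(0)=\varphi''(0)=0$. Each function $\varphi(|x-y|)$ is $1$-Lipschitz with Hessian at most $3I$, so the same holds for $f$ in the sense of distributions.

For large $L$ let $u$ be the graphical flow on $\R^m\times[-1,0]$ with $u(\cdot,-1)=Lf$. Let $\Sigma_t$ be its graph, with upward normal $\nu$. The vertical component of $\nu$ is $\nu_z=(1+|Du|^2)^{-1/2}>0$, and $H=-\nu_zu_t$. Put
\[
G=L\varphi,\qquad c_L=2\sup_{s\ge0}\frac{G''(s)}{1+G'(s)^2}.
\]
The quotient is at most $3\delta^2L$ for $s\le\delta$ and at most $C_\delta/L$ for $s\ge\delta$. Hence $c_L=o(L)$.

\begin{lem}\label{ineq}
For $t>-1$ we have $A\ge-3L\nu_zI$ and
\begin{equation}\label{star}
x\cdot Du+2tu_t\ge u-c_L .
\end{equation}
\end{lem}

\begin{proof}
The tensor $A+3L\nu_zI$ solves $\Box w=|A|^2w$. For mollified data it is initially nonnegative, since $D^2(Lf)\le 3LI$. The tensor maximum principle keeps it nonnegative, and we pass to the limit.

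For \eqref{star}, we first show that if a smooth $\phi$ touches $Lf$ from below at $x$, then at $x$
\begin{equation}\label{super}
2Q\phi\le x\cdot D\phi-\phi+c_L .
\end{equation}
If $x\notin\Omega$, then $\phi=0$, $D\phi=0$ and $D^2\phi\le0$ at $x$, so this is clear. Otherwise write $x=y+se$, where $y\in N$ is a nearest point, $s=d(x)$ and $e=-\nu_N(y)$. Then
\[
\phi(y+s'e)\le G(s')\quad(s'>0),\qquad \phi(y'+se)\le G(s)\quad(y'\in N),
\]
with equality at $s'=s$ and $y'=y$. Differentiating gives, at $x$,
\[
D\phi=G'e,\qquad \phi_{ee}\le G'',\qquad \tr_{e^\perp}D^2\phi+G'H_N(y)\le0 .
\]
By hypothesis $-2H_N(y)\le y\cdot e=x\cdot e-s$, and $sG'\ge G$ by convexity. Therefore
\[
2Q\phi=2\tr_{e^\perp}D^2\phi+\frac{2\phi_{ee}}{1+G'^2}\le (x\cdot e-s)G'+c_L\le x\cdot D\phi-\phi+c_L .
\]

Now let $v=u-c_L$. Inequality \eqref{super} says that $\sqrt{-t}\,v(x/\sqrt{-t},-1)$ is a viscosity supersolution for $-1<t<0$, so it lies above $v$. This means that for $0<\mu\le1$ the solution $\mu^{-1}v(\mu x,\mu^2t)$ lies below $v$ at $t=-1$. By comparison it does so at all later times. Differentiating at $\mu=1$ gives \eqref{star}.
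\end{proof}

We study the flow near the height $aL$, where $a=\varphi(\eps)$ and $\eps$ is fixed by the next lemma. From now on constants are independent of $L$.

\begin{lem}\label{entropy}
For small $\eps>0$ there is $\lambda_0<\Lambda_p$ such that, for all large $L$,
\[
F_{(x,z),\tau}(\Sigma_t)\le\lambda_0\qquad\text{whenever } |z-aL|\le aL/4,\quad \tau\le2,\quad -1\le t\le0 .
\]
\end{lem}

\begin{proof}
By monotonicity it suffices to treat $t=-1$ and $\tau\le3$. Extend $\nu_N$ to a bounded Lipschitz vector field $V$ on $\R^m$, and take $2\eps$ less than the width of a tubular neighborhood of $N$. In the slab $aL/2\le z\le2aL$, the graph $\Sigma_{-1}$ agrees with the image of $N\times\R$ under
\begin{equation}\label{wall}
(x,z)\mapsto(x-\sigma(z)V(x),z),\qquad \sigma(z)=\varphi^{-1}(z/L)\le2\eps .
\end{equation}
Extend $\sigma$ by constants outside the slab. The map then differs from the identity by a map with Lipschitz constant at most $C\eps+C_\eps/L$. By a change of variables, a $K$-bi-Lipschitz homeomorphism of $\R^{m+1}$ multiplies entropy by at most $K^{2m}$. So the slab contributes at most $(1+C\eps+C_\eps/L)\lambda(N)$. The rest of the graph lies at vertical distance at least $aL/4$ from the center, and contributes at most $\sqrt{1+L^2}\,e^{-(aL/4)^2/12}$. Choose $\eps$ small and then $L$ large.
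\end{proof}

Multiplying \eqref{star} by $\nu_z$ gives $(u-c_L)\nu_z\le|x|-2tH$. So for large $L$ we have $L\nu_z\le C(H_++|x|)$ wherever $u\ge aL/2$. By Lemma \ref{ineq}, all principal curvatures there are at least $-C(H_++|x|)$. Their sum is $H$, so
\begin{equation}\label{AH}
|A|\le C(H_++|x|)\qquad\text{where } u\ge aL/2 .
\end{equation}

The cobordism will be
\[
W=\{(x,t)\in\R^m\times[-1,0]: u(x,t)=aL\}.
\]
At $(x,t)\in W$, the symbols $A$, $H$ and $\nu$ refer to the graph $\Sigma_t$ at $(x,aL)$.

\begin{lem}\label{ends}
There is an $R$ such that for $L\ge R$ we have $\nu_z\le\frac12$ and $|H|\le(1+t)^{-1/2}$ at all points of $W\cap\{t>-1\}$ with $|x|\ge R$ or $t\le-1+1/R$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(x_i,t_i)$ with $L_i\to\infty$ and with $|x_i|\to\infty$ or $t_i\to-1$. Dilate the flows parabolically about these points by $(1+t_i)^{-1/2}$, so that they start at time $-1$. Pass to a limit $\mu_t$, using Lemma \ref{entropy}. The hypersurface $\{d=\eps\}$ has bounded geometry and flattens out at infinity. So by \eqref{wall}, $\mu_{-1}$ is empty or a vertical hyperplane of multiplicity one. Thus
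\[
1\le F_{0,-t}(\mu_t)\le F_{0,1}(\mu_{-1})\le1 .
\]
The limit is therefore self-similar, and so it is a static vertical hyperplane. Local regularity gives $\nu_z\to0$ and $\sqrt{1+t_i}\,|H|\to0$ at $(x_i,t_i)$, a contradiction.
\end{proof}

\subsection{The critical points}

Put $\theta_0=(p+1)^{-1/2}<1$. This is the value of $|A|/H$ on $S^{p+1}\times\R^{m-p-1}$.

\begin{prop}\label{crit}
If $L$ is large, then $|A|<\theta_0H$ at every point of $W$ where $Du=0$.
\end{prop}

Suppose not, and take counterexamples with $L_i\to\infty$. By Lemma \ref{ends} we may assume that they converge to some $(x_*,t_*)$ with $t_*>-1$. At these points \eqref{star} reads $-2tH\ge aL_i-c_{L_i}$, so $H\to\infty$.

Consider now arbitrary sequences of parameters $L_i\to\infty$ and of spacetime points $P_i=(X_i,t_i)=(x_i,z_i,t_i)$ with $t_i\le 0$ and
\[
(x_i,\,z_i/L_i,\,t_i)\to(x_*,a,t_*).
\]
A \emph{limit flow} is a Brakke limit, for negative times, of parabolic dilations about such points by factors tending to infinity. By a diagonal argument, tangent flows and blowdowns of limit flows are limit flows. By Lemma \ref{entropy}, limit flows have entropy at most $\lambda_0<2$. By \eqref{AH} and local regularity, they satisfy $|A|\le CH$ wherever they are smooth.

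We call $(P_i)$ a \emph{blowup sequence} if moreover $P_i$ lies on the $i$-th flow and $|A|(P_i)\to\infty$. The counterexamples form such a sequence. By \eqref{AH}, $H\to\infty$ along every blowup sequence, and
\[
\theta:=\sup\Big\{\limsup_{i\to\infty}\frac{|A|}{H}(P_i):(P_i)\text{ is a blowup sequence}\Big\}<\infty .
\]

\begin{lem}\label{cyl}
A self-similar limit flow is a hyperplane or a round cylinder $S^q\times\R^{m-q}$ with $q\ge p+1$, of multiplicity one.
\end{lem}

\begin{proof}
Its time $-1$ slice is an integral varifold that is stationary for Gaussian area. The iterated tangent cones of this slice, viewed as static flows, are limit flows. Suppose one of them is not a hyperplane. Taking further tangent cones at singular points, we find a nonplanar one of the form $C\times\R^{m-l}$, where $l\ge1$ and $C\subset\R^{l+1}$ is smooth away from $0$. There $H=0$, and so $A=0$.

If $l\ge2$, the link of $C$ is a disjoint union of equators, hence a single equator. If $l=1$, then $C$ consists of fewer than four rays, since $\lambda_0<2$. Their number is even, because a circle around $\{0\}\times\R^{m-1}$ crosses the approximating entire graphs an even number of times. So there are two rays, and by stationarity they form a line. In both cases the cone is planar, a contradiction.

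By Allard's theorem \cite{All} the slice is therefore smooth and embedded. It is connected since $\lambda_0<2$, and it has $H\ge0$. So it is a hyperplane, or a round cylinder with $\Lambda_q\le\lambda_0<\Lambda_p$.
\end{proof}

For $P=(X,t)$ on the flow, let $r(P)$ be the supremum of those $r\le\sqrt{1+t}$ for which $|A|\le1/r$ on the part of the flow in $B(X,r)\times(t-r^2,t]$. Thus $r|A|\le1$ at $P$. The next lemma carries an inequality that holds on the cylinders over to all points of high curvature.

\begin{lem}\label{transfer}
If $\beta\ge\theta$ and $\beta>\theta_0$, then $\liminf r\cdot(\beta H-|A|)>0$ along every blowup sequence.
\end{lem}

\begin{proof}
It is enough to prove this for some subsequence of any given blowup sequence $(P_i)$. Let $r_i=r(P_i)\to0$. Dilate about $P_i$ by $1/r_i$, pass to a limit flow, and take a blowdown. If the blowdown were a hyperplane, then by monotonicity the limit flow would be one too, and local regularity would contradict the definition of $r_i$. So the blowdown is one of the cylinders of Lemma \ref{cyl}. On each of its time slices $\beta H-|A|$ is a positive constant.

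By local regularity and a diagonal argument, there are thus constants $\rho,b>0$ such that, with $\rho_i=\rho r_i$ and $B_i=\overline B(X_i,\sqrt{2m+1}\,\rho_i)$,
\begin{equation}\label{early}
\beta H-|A|\ge b/r_i\quad\text{on }\Sigma_{t_i-\rho_i^2}\cap B_i\quad\text{for all large } i.
\end{equation}

Fix $\beta'>\beta$. Let $U_i$ be the part of the $i$-th flow in $B_i\times[t_i-\rho_i^2,t_i]$, and put
\[
w=\beta'H-\sqrt{1+|A|^2},\qquad\text{so that}\qquad\Box w\ge|A|^2w .
\]
On $U_i\cap\{w<0\}$ the curvature is bounded independently of $i$, since otherwise some blowup sequence would have $\limsup|A|/H\ge\beta'>\theta$. Hence $w\ge-K$ and $\Box w\ge-K$ on $U_i$, for a constant $K\ge1$. The function
\[
\tilde w=w+K+K(t-t_i+\rho_i^2)
\]
therefore satisfies $\tilde w\ge0$ and $\Box\tilde w\ge0$ on $U_i$. By \eqref{early} it is initially at least $b/r_i$. On the other hand,
\[
\psi=1-\rho_i^{-2}\big(|X-X_i|^2+2m(t-t_i)\big)
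\]
satisfies $\Box\psi=0$ and $\psi\le2m+1$ on $U_i$, and $\psi\le0$ on the lateral boundary. By the maximum principle, $r_i\tilde w\ge b\psi/(2m+1)$ on $U_i$. Evaluating at $P_i$ gives
\[
\liminf_{i\to\infty} r_i(\beta'H-|A|)(P_i)\ge\frac b{2m+1}.
\]
Since $r_iH(P_i)\le\sqrt m$ and $b$ does not depend on $\beta'$, we may let $\beta'\downarrow\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
A diagonal argument gives a blowup sequence with $|A|/H\to\theta$. Along it $r\cdot(\theta H-|A|)\to0$, because $rH\le\sqrt m$. So Lemma \ref{transfer} forces $\theta\le\theta_0$. We may now apply that lemma with $\beta=1$, and we find that
\begin{equation}\label{scale}
\liminf r|A|\ge c>0\quad\text{along every blowup sequence.}
\end{equation}
The constant $c$ can be chosen independently of the sequence, again by a diagonal argument.

Consider any blowup sequence with $|A|/H\to\theta_0$, and rescale so that $|A|(P_i)=1$. By \eqref{scale} and interior estimates, the sheets through $P_i$ subconverge smoothly on a backward parabolic neighborhood of a fixed size, on which $|A|\ge\frac12$. The limit has $|A|/H\le\theta\le\theta_0$, with equality at the base point. The strong maximum principle and \eqref{ratio} give $\nabla(A/H)=0$. The Codazzi equations then read $\nabla_jH\,A_{kl}=\nabla_kH\,A_{jl}$. Since $|A|<H$, the rank of $A$ is at least two, so $\nabla H=0$ and $\nabla A=0$. Thus the intrinsic balls of a fixed radius $\delta$ about the base points, in the rescaled $\Sigma_{t_i}$, subconverge to a ball in a round cylinder. The radius $\delta$ does not depend on the sequence.

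This applies to our counterexamples, which have $|A|/H\ge\theta_0$. Call the resulting cylinder $Z$. The argument applies again to points converging to any point of the ball just found, and the new piece of cylinder overlaps $Z$, so it lies in $Z$. In finitely many steps of length at most $\delta/2$ we follow a great circle of the spherical factor of $Z$ to the antipodal point. The normal has $\nu_z=1$ at the start, so it has $\nu_z=-1$ at the end. This is impossible for a limit of graphs.
\end{proof}

\subsection{Morse theory}

Fix $L$ so large that all of the above holds and $aL>c_L$. The function $u$ is smooth near $W$, up to $t=-1$, and by \eqref{star}
\[
x\cdot Du+2tu_t>0\quad\text{on } W.
\]
In particular $Du\ne0$ on $W$ at $t=0$, as is also the case at $t=-1$. So $W$ is a smooth cobordism from $\{d=\eps\}\cong N$ to $N'=W\cap\{t=0\}$.

Along each curve $\mu\mapsto(\mu x,\mu^2t)$, the function $u$ has positive derivative whenever it equals $aL$. The curve therefore meets $W$ at most once, and transversally. At $\mu=0$ we have $u(0,0)\le c_L<aL$ by \eqref{star}. Taking $t=0$, we see that radial projection maps $N'$ diffeomorphically onto an open subset of $S^n$. This is (3). Taking $t=-1$, the curve $(\mu y,-\mu^2)$, $0<\mu\le1$, meets $W$ exactly when $d(y)\ge\eps$. So $(x,t)\mapsto x/\sqrt{-t}$ is a diffeomorphism from $W\setminus N'$ onto $\{d\ge\eps\}\cong\overline\Omega$. This is (2).

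For (1), consider the function $t$ on $W$. Its critical points are the points where $Du=0$. They form a compact subset of the interior of $W$, by Lemma \ref{ends}. Differentiating $u(x,t(x))=aL$ twice shows that the Hessian at such a point is $-A/H$, with $H>0$. If $A$ had at most $p+1$ positive eigenvalues, Cauchy--Schwarz would give $H\le\sqrt{p+1}\,|A|$, contrary to Proposition \ref{crit}. So the Hessian has at least $p+2$ negative eigenvalues. A $C^2$-small perturbation of $t$ near the critical set is then a Morse function with finitely many critical points, all of index at least $p+2$.

Finally, where $|x|\ge R$, the vector field $\partial_t-u_tDu/|Du|^2$ is tangent to $W$. By Lemma \ref{ends} its spatial speed is $|H|(1-\nu_z^2)^{-1/2}\le2(1+t)^{-1/2}$, so its trajectories move a distance at most $4$. They therefore trivialize $t\colon W\to[-1,0]$ outside a compact set. Ordinary Morse theory \cite{Mil} now gives (1). \qed

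\section{Proof of Theorem \ref{thm1}}

Suppose that $\lambda(M)\le\Lambda_p$, where $p=1$ or $2$. Each component of $M$ has $F_{0,1}\ge1$ and $\Lambda_p<2$, so $M$ is connected. Let $\Omega_\pm$ be its two sides. If $\lambda(M)<\Lambda_p$, Theorem \ref{thm2} applies to both. If $\lambda(M)=\Lambda_p$, we first push $M$ into $\Omega_\pm$ by the perturbation of Section 2. This changes no diffeomorphism types, so in either case the conclusions of Theorem \ref{thm2} hold for $\overline\Omega_+$ and $\overline\Omega_-$.

By (1) and (2), each $\overline\Omega_\pm$ is homotopy equivalent, relative to $M$, to $M$ with cells of dimension at least $p+2$ attached. The same is then true of $\R^4=\overline\Omega_+\cup_M\overline\Omega_-$. Such cells do not change $\pi_j$ for $j\le p$, so
\begin{equation}\label{conn}
\pi_j(M)=0\qquad\text{for } j\le p .
\end{equation}
In particular, $M$ is simply connected.

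Next we show that $M$ embeds in $S^3$. Pass through the handles of one of the two cobordisms in order, starting from $M$. A $4$-handle deletes a component diffeomorphic to $S^3$. A $3$-handle cuts a component $P$ along a $2$-sphere and caps it off. If $P$ is simply connected, the sphere separates. Then $P=P_1\#P_2$, where the new components $P_1$ and $P_2$ are again simply connected. By induction, every $3$-handle acts in this way. Now go backward. The components of the last level $N'$ embed in $S^3$ by (3). If $P_1$ and $P_2$ embed in $S^3$, then $P_1\#P_2$ embeds in $S^3\#S^3=S^3$. Hence $M$ embeds in $S^3$.

Since $M$ is asymptotically conical, it is the union of a compact manifold $M_0$ with $k$ boundary components and the ends $\partial M_0\times\R_+$. As $M_0$ is simply connected, duality gives the exact sequence
\[
0=H^1(M_0)\cong H_2(M_0,\partial M_0)\to H_1(\partial M_0)\to H_1(M_0)=0 .
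\]
So $\partial M_0$ consists of $k$ two-spheres. By Alexander's theorem \cite{Hat}, a smooth $2$-sphere in $S^3$ bounds a smooth ball on each side. Thus $M_0\subset S^3$ is the complement of $k$ disjoint balls, which is the first assertion. If $k=1$, then $M_0$ is itself a ball and $M\cong\R^3$.

Finally, this description gives $H_2(M)\cong\mathbb Z^{k-1}$. If $\lambda(M)\le\Lambda_2$, then \eqref{conn} with $p=2$ and the Hurewicz theorem give $H_2(M)=0$. Hence $k=1$. \qed

\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).

\bibitem{BSW} R. H. Bamler, F. Schulze and L. Wang, \emph{Morse resolution of mean curvature flows with cylindrical singularities}, arXiv:2609.18687.

\bibitem{BW} J. Bernstein and L. Wang, \emph{A topological property of asymptotically conical self-shrinkers of small entropy}, Duke Math. J. 166 (2017); numbering as in arXiv:1504.01996.

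\bibitem{BW1} J. Bernstein and L. Wang, \emph{Topology of closed hypersurfaces of small entropy}, Geom. Topol. 22 (2018).

\bibitem{CCMS} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. 237 (2024).

\bibitem{CHH} K. Choi, R. Haslhofer and O. Hershkovits, \emph{Ancient low-entropy flows, mean-convex neighborhoods, and uniqueness}, Acta Math. 228 (2022).

\bibitem{CIMW} T. H. Colding, T. Ilmanen, W. P. Minicozzi II and B. White, \emph{The round sphere minimizes entropy among closed self-shrinkers}, J. Differential Geom. 95 (2013).

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I: generic singularities}, Ann. of Math. 175 (2012).

\bibitem{EH} K. Ecker and G. Huisken, \emph{Mean curvature evolution of entire graphs}, Ann. of Math. 130 (1989).

\bibitem{EH1} K. Ecker and G. Huisken, \emph{Interior estimates for hypersurfaces moving by mean curvature}, Invent. Math. 105 (1991).

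\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature. I}, J. Differential Geom. 33 (1991).

\bibitem{HK} R. Haslhofer and B. Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. 70 (2017).

\bibitem{Hat} A. Hatcher, \emph{Notes on basic 3-manifold topology}, Theorem 1.1.

\bibitem{HW} O. Hershkovits and B. White, \emph{Sharp entropy bounds for self-shrinkers in mean curvature flow}, Geom. Topol. 23 (2019).

\bibitem{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. 31 (1990).

\bibitem{Ilm} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994).

\bibitem{La} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. 89 (1969).

\bibitem{Mil} J. Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

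\bibitem{Mra} A. Mramor, \emph{On self-shrinkers of medium entropy in $\R^4$}, Geom. Topol. 27 (2023); arXiv:2106.10243.

\bibitem{MW} A. Mramor and S. Wang, \emph{Low entropy and the mean curvature flow with surgery}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{SS} M. S\'aez and O. C. Schn\"urer, \emph{Mean curvature flow without singularities}, J. Differential Geom. 97 (2014).

\bibitem{Smo} K. Smoczyk, \emph{Starshaped hypersurfaces and the mean curvature flow}, Manuscripta Math. 95 (1998).

\bibitem{St} A. Stone, \emph{A density function and the structure of singularities of the mean curvature flow}, Calc. Var. Partial Differential Equations 2 (1994).

\bibitem{W97} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997).

\bibitem{W03} B. White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003).

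\bibitem{W05} B. White, \emph{A local regularity theorem for mean curvature flow}, Ann. of Math. 161 (2005).

\bibitem{W13} B. White, \emph{Topological change in mean convex mean curvature flow}, Invent. Math. 191 (2013).

\end{thebibliography}

\end{document}
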